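\documentclass[reprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\frac{1}{V}\sum}

\begin{document}

\title{A resolvent form of the Baeriswyl wavefunction:
proof of a variational Mott transition in the bosonic Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A one-parameter variational wavefunction for lattice bosons at integer filling $n$ is introduced. It replaces the exponential projector of the Baeriswyl wavefunction by the square root of a resolvent. On a fixed lattice the new state is exact to first order at both strong and weak coupling, and its energy is lower than the Baeriswyl energy in both limits. Its Husimi function is the Gibbs weight of a nearest-neighbor O(2) ferromagnet. We use this to prove that the energy-optimized state has a Mott transition at fixed filling in every dimension $d\ge2$. For $d\ge3$ we give explicit bounds on the critical hopping. They scale as $U/(dn)$, and the onset of a macroscopic condensate tends to the mean-field tip as $d\to\infty$. For $d=2$ the decay of the density matrix changes from exponential to no faster than a power. For $d=1$ the state is solved by a transfer matrix, and it is insulating for every finite value of its parameter.
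\end{abstract}

\maketitle

\section{Introduction}

A variational treatment of the bosonic Hubbard model~\cite{Fisher} (BHM) should give good energies, and it should distinguish the Mott insulator from the superfluid. The Gutzwiller product state~\cite{Rokhsar} has a transition, but its insulator has no density fluctuations and no hopping energy. The Baeriswyl wavefunction~\cite{Baeriswyl} (BWF) restores these by applying a kinetic projector to the atomic limit.

Het\'enyi, Tanatar and Martelo~\cite{HTM} developed a Monte Carlo method for the bosonic BWF and obtained the Mott lobes of the chain. Their gap closes at $J/U\approx0.46$, against the accepted value of about $0.6$~\cite{Kuhner}. They found no singularity of the energy at fixed filling, and a later study did not detect the transition with this wavefunction either~\cite{HMT}.

Other correlated states have been proposed. Jastrow states show a Mott transition in simulations~\cite{Capello}. Dell'Anna and Fabrizio~\cite{DF} argued that a permanent of localized orbitals can be superfluid, with a criterion based on the overlap matrix. Zhang, Song and Liu~\cite{ZSL} found permanent states to be accurate on small rings. On the rigorous side, long-range order is known for classes of lattice permutations with prescribed weights~\cite{Taggi,KTW}. Our condensation bound at a fixed parameter is of that type. We know of no correlated, number-conserving trial state for the soft-core BHM for which a transition has been proved \emph{after minimization of the energy}.

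In this work we construct such a state. It is a permanent state with one parameter, like the BWF, and its orbital is chosen so that the inequalities of classical ferromagnets apply. We prove that it improves on the BWF energy at both ends of the coupling range. We then prove that the optimized state has a transition for $d\ge2$, and we bound its location. All results are analytical. They concern the variational state, not the exact ground state, and they do not give a new estimate of the tip of the one-dimensional lobe.

Section~\ref{sec:method} defines the state, maps it to a classical model and derives the basic inequalities. Section~\ref{sec:results} treats the energy, the phase diagram and the chain. Section~\ref{sec:concl} concludes.

\section{Model and method}
\label{sec:method}

\subsection{Bosonic Hubbard model and the resolvent wavefunction}

We take $N=nV$ bosons, with integer $n\ge1$, on a periodic hypercubic lattice of $V=L^d$ sites, with $L\ge6$ even. In the convention of Ref.~\cite{HTM},
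\begin{equation}
H=-J\sum_{\langle xy\rangle}(c_x^\dagger c_y+c_y^\dagger c_x)+U\sum_x\hat n_x(\hat n_x-1),
\end{equation}
with $J,U>0$. We write $\kappa=2dJ/U$. The tip of the mean-field lobe~\cite{Fisher} is at
\begin{equation}
\kappa_{\rm MF}=\frac{2}{(\sqrt{n+1}+\sqrt n)^2}=2(\sqrt{n+1}-\sqrt n)^2 .
\end{equation}
Let $P_{xy}=1/2d$ for neighbors and zero otherwise. Its eigenvalues are $\gamma_k=d^{-1}\sum_i\cos k_i$, and we put $u_k=1-\gamma_k$.

Consider states of the form
\begin{equation}
|\Psi\rangle=\prod_x\Big(\sum_yK_{xy}c_y^\dagger\Big)^n|0\rangle .
\label{eq:state}
\end{equation}
Up to normalization, the BWF is the case $K_k=e^{-2dJ\alpha u_k}$, $\alpha\ge0$. The \emph{resolvent wavefunction} (RWF) is the case
\begin{equation}
K=M^{-1/2},\qquad M=1+\lambda(1-P),
\end{equation}
with $0\le\lambda\le\infty$. At $\lambda=0$ it is the atomic state $|n\rangle$. At $\lambda=\infty$ all particles have zero momentum.

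For the normalized state define $\rho(x-y)=\langle c_x^\dagger c_y\rangle$, the momentum distribution $\tilde\rho_k$, the condensate density $\nu=\tilde\rho_0/V$, and
\begin{equation}
\rho_j=\Av_k\gamma_k^j\tilde\rho_k,\qquad \sigma=\langle(\hat n_x-n)^2\rangle .
\end{equation}
Thus $\rho_1$ is the nearest-neighbor value of $\rho$, and
\begin{equation}
\frac{\langle H\rangle}{UV}=n(n-1)+\sigma-\kappa\rho_1 .
\label{eq:energy}
\end{equation}
An \emph{optimized} RWF is any minimizer of (\ref{eq:energy}) over $\lambda\in[0,\infty]$. It may depend on $L$. Comparison with $\lambda=0$ and with $\lambda=\infty$, where $\rho_1=n$ and $\sigma\le n$, shows that it obeys
\begin{equation}
\sigma\le\kappa\rho_1,\qquad 1-\rho_1/n\le1/\kappa .
\label{eq:opt}
\end{equation}

\subsection{Variational Monte Carlo}

In the Bargmann representation $c_x^\dagger\to z_x$ and $c_x\to\partial/\partial z_x$, and the scalar product has weight $e^{-|z|^2}$. The state (\ref{eq:state}) is $\Psi=\prod_x\phi_x^n$ with $\phi=Kz$. For $\lambda<\infty$, the Husimi density $|\Psi|^2e^{-|z|^2}$ in the variables $\phi$ is proportional to
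\begin{equation}
\prod_x|\phi_x|^{2n}e^{-(1+\lambda)|\phi_x|^2}
\prod_{\langle xy\rangle}e^{(\lambda/d)\,{\rm Re}\,\bar\phi_x\phi_y}.
\label{eq:gibbs}
\end{equation}
This is a nearest-neighbor O(2) ferromagnet with spins of variable length. We denote its expectation by $\E$.

Antinormally ordered operators are moments of $z=M^{1/2}\phi$. In particular,
\begin{align}
\langle c_xc_y^\dagger\rangle&=\E[\bar z_xz_y],\label{eq:anti}\\
\sigma&=\E\big[|z_x|^4-(2n+3)|z_x|^2+(n+1)^2\big].\label{eq:sigma}
\end{align}
Given the other spins, $\phi_x$ has the law
\begin{equation}
\mu_B(d\phi)\propto|\phi|^{2n}e^{-(1+\lambda)|\phi|^2+2\lambda{\rm Re}\,\bar\phi B}\,d^2\phi,
\label{eq:cond}
\end{equation}
where $B=(P\phi)_x$.

The measure (\ref{eq:gibbs}) is reflection positive. It therefore satisfies the chessboard estimate~\cite{FILS,Biskup}: for $f\ge0$ and any set $S$ of sites,
\begin{equation}
\E\prod_{x\in S}f(|\phi_x|)\le\Big(\E\prod_{x}f(|\phi_x|)\Big)^{|S|/V}.
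\label{eq:chess}
\end{equation}
Let $\E_0$ be the Gaussian expectation with covariance $M^{-1}$. The Schwarz inequality with the coherent state $z_x=\sqrt n$ gives
\[
\E_0\prod_x|\phi_x|^{2n}=\|\Psi\|^2\ge(n/e)^{nV}.
\]
Also $\E_0\exp(\frac34\sum_x|\phi_x|^2)\le4^V$, because $M\ge1$. Inserting these in (\ref{eq:chess}) yields
\begin{align}
{\rm Prob}(|\phi_x|<r_0\ \text{for all } x\in S)&\le(er_0^2/n)^{n|S|},\label{eq:void}\\
\E\,e^{|\phi_x|^2/2}&\le C_n,\label{eq:mom}
\end{align}
where $C_n=4(e/n)^n\sup_r r^{2n}e^{-r^2/4}$ does not depend on $d$, $L$ or $\lambda$.

\subsection{One-particle reduced density matrix}

Let $G(x-y)=\E[\bar\phi_x\phi_y]$, with Fourier transform $\tilde G_k$. Equation~(\ref{eq:anti}) says that
\begin{equation}
\tilde\rho_k+1=(1+\lambda u_k)\tilde G_k .
\label{eq:rhoG}
\end{equation}
In particular $G(0)\le n+1$. Integrating by parts in $\phi_x$ gives $(MG)(x-y)=\delta_{xy}+n\E[\phi_y/\phi_x]$. Hence
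\begin{equation}
\rho(x-y)=n\,\E[\phi_y/\phi_x].
\label{eq:ratio}
\end{equation}
We now derive three inequalities.

\emph{Exponential decay.} Expand the bond factors in (\ref{eq:gibbs}) in monomials. All terms of $\E[\phi_y/\phi_x]$ and $\E[\bar\phi_x\phi_y]$ are nonnegative. For $x\ne y$, a term survives in either expansion only if the bonds supply $\phi_x^{j+1}\bar\phi_x^{j}$ for some $j\ge0$. The radial integrals at $x$ in the two expansions then have the ratio $(1+\lambda)/(n+j+1)$, and all other factors agree. Therefore
\begin{equation}
0\le\rho(x)\le\frac{n(1+\lambda)}{n+1}\,G(x),\qquad x\neq0 .
\label{eq:series}
\end{equation}
For $x\ne0$, Eq.~(\ref{eq:rhoG}) reads $\rho=(1+\lambda)G-\lambda PG$. Eliminating either $G$ or $\rho$ gives
\begin{equation}
\rho\le n\lambda\,PG,\qquad G\le q\,PG,\qquad q=\frac{(n+1)\lambda}{1+\lambda}.
\label{eq:mf}
\end{equation}
The second inequality is a mean-field bound of the usual kind~\cite{BFS}. Iterating it, and using $G\le G(0)\le n+1$, we obtain
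\begin{equation}
\rho(x)\le2n\,q^{|x|}\quad\text{if }n\lambda<1,
\label{eq:decay}
\end{equation}
where $q<1$ and $|x|$ is the graph distance.

\emph{Condensation.} The infrared bound of Fr\"ohlich, Simon and Spencer~\cite{FSS} holds for nearest-neighbor ferromagnets with any rapidly decaying single-site measure. For (\ref{eq:gibbs}) it reads $\tilde G_k\le1/(\lambda u_k)$, $k\neq0$. By (\ref{eq:rhoG}) it passes unchanged to the bosons:
\begin{equation}
u_k\,\tilde\rho_k\le1/\lambda\quad\text{for all }k .
\label{eq:ir}
\end{equation}
Let $W_{d,L}=V^{-1}\sum_{k\ne0}u_k^{-1}$. For $d\ge3$ this converges as $L\to\infty$ to the Watson integral $W_d$. The latter decreases from $W_3=1.516\ldots$ to $1$ as $d\to\infty$~\cite{DLS}. Summing the infrared bounds gives
\begin{align}
\nu&\ge n-W_{d,L}/\lambda,\label{eq:nu}\\
\Av_{k\ne0}\gamma_k^2\tilde G_k&\le\frac{W_{d,L}-1+2/V}{\lambda}.\label{eq:gam2}
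\end{align}
So the RWF is insulating for $n\lambda<1$ and condensed for $n\lambda>W_d$.

For the optimized state we need a criterion that does not involve $\lambda$. By (\ref{eq:mf}), $\rho_1\le n\lambda(P^2G)(0)$. With (\ref{eq:gam2}) this becomes
\[
\rho_1/n\le\lambda(\nu+1/V)+W_{d,L}-1+2/V .
\]
This bounds $1/\lambda$ in terms of $\nu$, and we insert the bound in (\ref{eq:nu}). The result is that, for any sequence of parameters $\lambda_L$,
\begin{equation}
1-\frac{\rho_1}{n}\le\epsilon<2-W_d
\ \Rightarrow\
\liminf_{L\to\infty}\frac\nu n\ge1-\frac{W_d}{2-\epsilon}.
\label{eq:crit}
\end{equation}
The use of a nearest-neighbor sum rule follows Ref.~\cite{KLS}.

\emph{Density fluctuations.} Let $b=(Pc)_x$. It commutes with the operators at $x$, and $\langle b^\dagger b\rangle=\rho_2$, $\langle bb^\dagger\rangle=\rho_2+1/2d$. Let $\Pi_+$ and $\Pi_-$ project on $\hat n_x>n$ and $\hat n_x<n$. Then $c_x^\dagger=\Pi_+c_x^\dagger+c_x^\dagger\Pi_-$, and the Schwarz inequality gives
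\[
\rho_1=\langle c_x^\dagger b\rangle\le
\sqrt{\langle\hat n_x\Pi_+\rangle\langle b^\dagger b\rangle}
+\sqrt{\langle(\hat n_x+1)\Pi_-\rangle\langle bb^\dagger\rangle}.
\]
The positive and negative parts of $\hat n_x-n$ have equal means, at most $\sigma/2$. Thus $\langle\hat n_x\Pi_+\rangle\le(n+1)\sigma/2$ and $\langle(\hat n_x+1)\Pi_-\rangle\le n\sigma/2$, so
\begin{equation}
\rho_1\le\sqrt{\frac\sigma2}\left[\sqrt{(n+1)\rho_2}+\sqrt{n\Big(\rho_2+\frac1{2d}\Big)}\right].
\label{eq:cs}
\end{equation}

To control $\rho_2$, put $D_k=1/\lambda-u_k\tilde\rho_k$, which lies in $[0,1/\lambda]$. Since $\sum_k\gamma_k=0$, we have $\rho_2-\rho_1=V^{-1}\sum_k\gamma_kD_k$. We may use either $\gamma_k\le1$ or $V^{-1}\sum_k\gamma_k^2=1/2d$, and find
\begin{equation}
\rho_2-\rho_1\le\min\Big\{\rho_1+\frac1\lambda-n,\ \frac{1}{2\lambda\sqrt{2d}}\Big\}.
\label{eq:rho2}
\end{equation}
Also $\rho_2\ge n/2d$, because $\rho(x)\ge0$.

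\subsection{Relation to the Baeriswyl wavefunction}

The identity
\[
(1+\lambda u)^{-1/2}=\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,e^{-s}e^{-s\lambda u}
\]
shows that the RWF is a BWF in which each particle has its own random projection time. The BWF itself has a representation like (\ref{eq:gibbs}), with $M=e^{4dJ\alpha(1-P)}$. Its couplings alternate in sign with distance, so the arguments above do not apply to it.

The RWF is also an exact ground state. Let $\Gamma$ be the invertible map $c^\dagger\mapsto Kc^\dagger$ on Fock space, and put
\begin{equation}
Q_x=\Gamma(\hat n_x-n)\Gamma^{-1}=(Kc^\dagger)_x(K^{-1}c)_x-n .
\label{eq:Q}
\end{equation}
Then $\Psi$ is the only zero-energy state of $\sum_xQ_x^\dagger Q_x$. This two-body Hamiltonian has exponentially decaying couplings. To first order in $\lambda$ it equals $H/U$ with $\kappa=\lambda$, up to a constant. By (\ref{eq:decay}) and (\ref{eq:nu}), its ground state passes from an insulator to a condensate for $d\ge3$. Related constructions are known for rotors~\cite{Susy} and for lattice gases~\cite{HK}.

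\subsection{Implementation}

Equation~(\ref{eq:gibbs}) can be sampled by local or cluster updates of one complex number per site, with no exchange moves. One Fourier transform gives $z$. The energy and the full density matrix then follow from (\ref{eq:anti}) and (\ref{eq:sigma}). Replacing $\phi_x^n$ by $\phi_x^n(1+\zeta\phi_x)$ gives a doped, grand-canonical state, and changes only the single-site weight. We have not carried out such simulations.

\section{Results}
\label{sec:results}

\subsection{Ground state energy}

Let $E_0$ be the exact energy. Let $E_B$ and $E_R$ be the optimized BWF and RWF energies.

\begin{theorem}
Fix $d$, $n$ and $L$.

(a) As $J/U\to0$,
\[
\frac{E_B-E_R}{V}=\frac{n^2(n+1)\,d(4d-3)}{2}\,\frac{J^4}{U^3}+O\Big(\frac{J^5}{U^4}\Big).
\]
For $n=d=1$, the leading errors per site of $E_B$ and $E_R$ are $\frac{11}{8}J^4/U^3$ and $\frac38J^4/U^3$.

(b) As $U/J\to0$, $E_R-E_0=O(U^3/J^2)$, whereas $E_B-E_0\ge cU^2/J$ for some $c>0$.
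\end{theorem}

\emph{Proof.} (a) Let $A=2dP$, $h=\sum_{xy}A_{xy}c_x^\dagger c_y$, $\hat D=\sum_x(\hat n_x-n)^2$ and $t=J/2U$. Let $\xi$ be the part of $h^2|n\rangle$ orthogonal to $|n\rangle$, and put
\[
\chi=\sum_{x\ne y}(A^2)_{xy}c_x^\dagger c_y|n\rangle .
\]
For the RWF, $K\propto(1-2sA)^{-1/2}=\exp(sA+s^2A^2+\cdots)$ with $s=\lambda/[4d(1+\lambda)]$. For the BWF put $s=\alpha J$. To second order the three states are
\begin{align*}
\Psi_0&=|n\rangle+t\,h|n\rangle+2t^2\hat D^{-1}\xi,\\
\Psi_B&=|n\rangle+s\,h|n\rangle+\tfrac12s^2\xi,\\
\Psi_R&=|n\rangle+s\,h|n\rangle+s^2(\tfrac12\xi+\chi).
\end{align*}
Both trial families are compact and meet $|n\rangle$ only at $s=0$, so the optimum has $s=t+O(t^2)$. The vectors $\xi$ and $\chi$ contain no configuration that occurs in $h|n\rangle$. Hence shifting $s$ from $t$ cannot lower the energy at order $t^4$. If $t^2\delta$ is the second-order error of the state at $s=t$, the energy error is $Ut^4\langle\delta|\hat D|\delta\rangle+O(Ut^5)$.

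The two trial states differ only in the sector $\hat D=2$. There a particle--hole pair at distance two is made by two hops, in either order. The amplitudes are $n+1$ and $n$ times that in $\chi$, so $\xi=(2n+1)\chi$ in this sector. The errors are $-\frac12(2n+1)\chi$ for the BWF and $-\frac12(2n-1)\chi$ for the RWF. The energy difference is therefore $4nUt^4\|\chi\|^2$, where $\|\chi\|^2=n(n+1)(8d^2-6d)V$. This is the stated formula.

For $n=d=1$, the sector $\hat D=2$ contributes $18Ut^4$ per site for the BWF and $2Ut^4$ for the RWF. The sector $\hat D=4$ is exact in both. The only other configuration is $(0,3,0)$, with $\hat D=6$ and amplitude $2\sqrt6$ in $\xi$. It contributes $6\cdot24\cdot(\frac12-\frac13)^2Ut^4=4Ut^4$.

(b) Let $a_k^\dagger$ create momentum $k$. Expanding (\ref{eq:state}) around the condensate gives
\[
\Psi\propto\Big[a_0^{\dagger N}-\frac N2\sum_{k\ne0}K_k^2\,a_k^\dagger a_{-k}^\dagger a_0^{\dagger N-2}+R\Big]|0\rangle .
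\]
Here $R$ contains at least three particles with $k\neq0$ and is $O(\max_{k\ne0}K_k^3)$. First-order perturbation theory in $U$ gives the same pair terms, with $K_k^2$ replaced by $(N-1)/(V\kappa u_k)$.

The RWF with $\lambda=\kappa V/(N-1)$ thus differs from the ground state by $O(\kappa^{-3/2})$. Its energy error is $O(J\kappa^{-3})$.

The free system has a gap of order $J$. An energy error $o(U^2/J)$ would therefore force $K_k^2\sim(N-1)/(V\kappa u_k)$ for all $k\ne0$, and so $\ln K_k/\ln K_{k'}\to1$. For the BWF this ratio equals $u_k/u_{k'}$, which differs from one for some $k,k'$. \hfill$\square$

\subsection{Phase diagram}

The main result concerns the thermodynamic limit of the optimized state.

\begin{theorem}
\label{thm:main}
For each $L$, choose any optimized RWF.

(i) Let $d\ge1$ and $\kappa<1/[4(n+1)]$. Then, uniformly in $L$,
\[
\rho(x)\le2n\Big(\frac{n+1}{n+1+n\delta}\Big)^{|x|},\quad
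\delta=\frac{1-4(n+1)\kappa}{2d}.
\]

(ii) Let $d\ge3$. Then $\liminf_L\nu>0$ whenever
\[
\kappa>\min\Big\{\frac1{2-W_d},\ \frac{400}{n}\Big\}.
\]
For $\kappa>1/(2-W_d)$, the limiting condensate fraction is at least $1-W_d/(2-1/\kappa)$.

(iii) If $\kappa<\kappa_{\rm MF}$, then
\[
\limsup_L\nu\le\frac{\kappa_{\rm MF}}{\kappa_{\rm MF}-\kappa}\Big(\frac n{\sqrt{2d}}+\frac1{2d}\Big).
\]
If $\kappa>\kappa_{\rm MF}$, there is $c(n,\kappa)>0$ such that $\liminf_L\nu\ge c(n,\kappa)$ for all sufficiently large $d$.

(iv) Let $d=2$. There are $\kappa_2(n)<\infty$ and $c>0$ such that $\liminf_L\rho(x)\ge cn/|x|$ for all $\kappa>\kappa_2(n)$ and $x\ne0$.
\end{theorem}

For $d=3$ and $n=1$, the state is thus insulating for $\kappa<0.125$ and condensed for $\kappa>2.07$. The quantum Monte Carlo value for the BHM is $\kappa=0.409$~\cite{CPS}. Parts (i) and (ii) confine the transition to $J/U\asymp1/(dn)$, uniformly in $d\ge3$ and $n$. Part (iii) shows that the onset of a macroscopic condensate tends to the mean-field tip. Mean-field theory gives the exact energy in that limit~\cite{FPP}.

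\emph{Proof of (i).} Put $\theta=\max\{0,1/\lambda-n\}$. By (\ref{eq:decay}) it suffices to show that $\theta\ge n\delta$.

Let $a=1-2d\theta/n$. If $a\le0$ we are done. Otherwise, (\ref{eq:rho2}) and $\rho_2\ge n/2d$ give $a\rho_2\le2\rho_1$, and in particular $\rho_1>0$. In (\ref{eq:cs}) use $\rho_2+1/2d\le(1+1/n)\rho_2$. Together with (\ref{eq:opt}) this gives
\[
\rho_1^2\le2(n+1)\sigma\rho_2\le4(n+1)\kappa\rho_1^2/a .
\]
Hence $a\le4(n+1)\kappa$, which is the claim. \hfill$\square$

\emph{Proof of (ii).} The threshold $1/(2-W_d)$ and the bound on the condensate fraction follow from (\ref{eq:opt}) and (\ref{eq:crit}) with $\epsilon=1/\kappa$.

The threshold $400/n$ matters only for $n\ge16$. For it we use a better trial value of $\lambda$. By (\ref{eq:Q}),
\[
(\hat n_x-n)\Psi=\big[c_x^\dagger c_x-(Kc^\dagger)_x(K^{-1}c)_x\big]\Psi .
\]
The binomial series in $P$ shows that $K$ has nonnegative entries and that $K^{-1}$ has nonpositive off-diagonal entries. Both have row sums one. It also gives $K_{xx}\ge(1+\lambda)^{-1/2}$ and $(K^{-1})_{xx}\le(1+\lambda)^{1/2}$. So the rows of $K-1$ and $K^{-1}-1$ have $\ell^1$ norm at most $\lambda$.

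The operator in brackets is therefore a combination of terms $c_y^\dagger c_w$ with total absolute weight at most $2\lambda$. Each term obeys $\|c_y^\dagger c_w\Psi\|^2\le(n^2+n+\sigma)\|\Psi\|^2$. Hence
\[
\sigma\le4\lambda^2(n^2+n+\sigma).
\]
At $\lambda=4/n$ this gives $\sigma<91$, while (\ref{eq:ir}) gives $n-\rho_1\le n/4$. The optimized state has no higher energy, so
\[
1-\frac{\rho_1}n\le\frac14+\frac{91}{n\kappa}<0.478<2-W_3
\]
for $n\kappa>400$. Now apply (\ref{eq:crit}). \hfill$\square$

\emph{Proof of (iii).} Let $\kappa<\kappa_{\rm MF}$. If $n\lambda\le1/2$, then $\nu\to0$ by (\ref{eq:decay}). Otherwise (\ref{eq:rho2}) gives $\rho_2+1/2d\le\rho_1+\Delta$, with $\Delta=n/\sqrt{2d}+1/2d$. Equations (\ref{eq:cs}) and (\ref{eq:opt}) then give $\rho_1\le(\kappa/\kappa_{\rm MF})(\rho_1+\Delta)$. Since $\nu\le\rho_2\le\rho_1+\Delta$, the first claim follows.

Now let $\kappa>\kappa_{\rm MF}$. We find a trial $\lambda$ whose energy lies below that of $|n\rangle$ by an amount independent of $d$. The passage from the infrared bound to mean-field theory follows Biskup and Chayes~\cite{BC}.

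Fix $\lambda>1/n$ and put $\ell=\sqrt{1+\lambda}$ and $m=V^{-1}\sum_x\phi_x$. Let $d\to\infty$ along any sequence, with $L$ large enough that $W_{d,L}\to1$. For $k\neq0$, the multiplier $\sqrt{1+\lambda u_k}-\ell$ is $O(|\gamma_k|)$. So (\ref{eq:gam2}) shows that
\[
(P\phi)_x-m\to0,\qquad z_x-[\ell\phi_x-(\ell-1)m]\to0
\]
in mean square. It also shows, by (\ref{eq:rhoG}) and the Schwarz inequality, that $\rho_1-\E|m|^2\to0$. The rows of $M^{1/2}$ have bounded $\ell^1$ norm, so (\ref{eq:mom}) bounds all moments of $\phi_x$, $m$ and $z_x$ uniformly.

Pass to a subsequence along which the law of $(\phi_x,m)$ converges. By (\ref{eq:cond}), in the limit $\phi_x$ has law $\mu_m$ given $m$. Translation invariance gives $\E[\phi_xg(m)]=\E[m\,g(m)]$ for bounded continuous $g$. Hence, almost surely,
\begin{equation}
m=F(m)\equiv\int\phi\,\mu_m(d\phi).
\label{eq:sc}
\end{equation}

By symmetry take $m\ge0$. In the variable $z=\ell\phi-(\ell-1)m$, the measure $\mu_m$ is the Husimi density of the one-site state
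\[
f_m(z)=[z+(\ell-1)m]^n\,e^{(1-1/\ell)mz}.
\]
By (\ref{eq:sigma}), $\sigma\to\E\,s(|m|)$, where $s(m)$ is the expectation of $(\hat n-n)^2$ in $f_m$. Expanding in $m$, locally uniformly in $\lambda$,
\begin{equation}
s(m)=\big[n(\ell-1)^2+(n+1)(1-1/\ell)^2\big]m^2+O(m^4).
\label{eq:sm}
\end{equation}
At $\lambda=1/n$ the bracket equals $\kappa_{\rm MF}$.

Next, all solutions of (\ref{eq:sc}) tend to zero as $\lambda\downarrow1/n$. Indeed, integration by parts in $\mu_m$ gives
\[
(1+\lambda)F(m)-\lambda m=n\int\phi^{-1}d\mu_m .
\]
The termwise comparison that led to (\ref{eq:series}) gives $F(m)<qm$ for $m>0$. It also gives $\int|\phi|^{-2}d\mu_m\le(1+\lambda)/n$. Thus every solution obeys $m^2\le n(1+\lambda)$. At $\lambda=1/n$, where $q=1$, the only solution is $m=0$. Continuity of $F$ and compactness prove the assertion.

By (\ref{eq:sm}) we can now fix $\lambda>1/n$ so that $s(m)\le\frac12(\kappa+\kappa_{\rm MF})m^2$ for every solution of (\ref{eq:sc}). Equation~(\ref{eq:nu}) gives $\E|m|^2\ge n-1/\lambda$ in the limit. Therefore
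\[
\limsup\,(\sigma-\kappa\rho_1)\le-\tfrac12(\kappa-\kappa_{\rm MF})(n-1/\lambda)<0 .
\]
The optimized state has no higher energy. Its $\rho_1$ is thus bounded below by a positive constant, for large $d$ and then large $L$. Since $W_d\to1$, the criterion (\ref{eq:crit}) completes the proof. \hfill$\square$

\subsection{Kosterlitz--Thouless phase in two dimensions}

Part (iv) uses three known results.

(A) In an XY model with nonnegative couplings, the spin correlations are nonnegative and increase with every coupling~\cite{Ginibre}.

(B) Let $\eta\in\{0,1\}^{\mathbb Z^2}$ be translation invariant. Suppose that it is positively associated when conditioned to vanish on any finite set, and that ${\rm Prob}(\eta=0\text{ on }S)\le(1-p)^{|S|}$ for all squares $S$. Then $\eta$ stochastically dominates independent variables of density $p$ (Ref.~\cite{LS}, Theorem 4.1).

(C) Let $\eta_x$ be independent with density $p=0.9$, which exceeds the site percolation threshold. There are $\beta_*$ and $c>0$ such that the XY model on $\mathbb Z^2$ with couplings $\beta_*\eta_x\eta_y$ and free boundary conditions has disorder-averaged correlation at least $c/|x|$ (Ref.~\cite{DG}, Theorem 1.3 and the remark after it).

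\emph{Proof of (iv).} We first prove the bound for any sequence $\lambda_L\ge\lambda_*\equiv20e\beta_*/n$. The value $\lambda=\infty$ is trivial, since then $\rho=n$.

Given the lengths $r_x=|\phi_x|$, the angles form an XY model with couplings $\lambda r_xr_y/2$. Denote its correlation by $C_r(x)$ and its partition function by $Z(r)$. Symmetrizing (\ref{eq:ratio}) gives
\begin{equation}
\rho(x)=\frac n2\,\E\Big[\Big(\frac{r_x}{r_y}+\frac{r_y}{r_x}\Big)_{y=0}C_r(x)\Big]\ge n\,\E\,C_r(x).
\label{eq:lower}
\end{equation}
The density of the lengths is a product of one-site factors times $Z(r)$. By (A), all mixed second derivatives of $\ln Z(r)$ are nonnegative. The lengths therefore satisfy the FKG lattice condition. This remains true when some of them are restricted to an interval.

Let $\eta_x=1$ if $r_x^2\ge n/(10e)$, and $\eta_x=0$ otherwise. Then $\eta$ has the association property in (B). By (\ref{eq:void}), ${\rm Prob}(\eta=0\text{ on }S)\le10^{-|S|}$. Both properties pass to any local limit as $L\to\infty$. By (B), every such limit dominates independent variables of density $0.9$.

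The couplings are at least $\beta_*\eta_x\eta_y$. By (A), $C_r(x)$ is at least the correlation with these smaller couplings in any fixed box containing $0$ and $x$. That correlation is an increasing local function of $\eta$. Let $L\to\infty$, and then enlarge the box. Equation~(\ref{eq:lower}) and (C) give $\liminf_L\rho(x)\ge cn/|x|$.

It remains to show that the optimized $\lambda$ exceeds $\lambda_*$ when $\kappa$ is large. Since $c_x\Psi=n\Psi\sum_yK_{xy}/\phi_y$, the distribution $\tilde\rho_k$ equals $n^2/(1+\lambda u_k)$ times the power spectrum of $1/\phi$. Hence, for neighbors $x$ and $y$,
\[
n-\rho_1=\Av_ku_k\tilde\rho_k\ge\frac{n^2}{2(1+2\lambda)}\,\E\Big|\frac1{\phi_x}-\frac1{\phi_y}\Big|^2 .
\]
The last expectation is at least the mean of the variance of $1/\phi$ under $\mu_B$, with $B=(P\phi)_x$. This variance is a continuous, strictly positive function of $(\lambda,B)$. Also $\E|B|^2\le n+1$, so $|B|^2\le2(n+1)$ with probability at least one half.

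By compactness, $1-\rho_1/n\ge\epsilon_n>0$ for all $\lambda\le\lambda_*$ and all $L$. By (\ref{eq:opt}), no such $\lambda$ is optimal when $\kappa>\kappa_2(n)=1/\epsilon_n$. \hfill$\square$

\subsection{Density matrix in one dimension}

For $d=1$ the model (\ref{eq:gibbs}) is solved by a transfer operator. With $b=\lambda/[2(1+\lambda)]$, let $\Lambda_m$ be the largest eigenvalue of the matrix
\begin{equation}
T^{(m)}_{ij}=\frac{b^{\,i+j+m}\,(n+i+j+m)!}{\sqrt{i!\,(i+m)!\,j!\,(j+m)!}},\quad i,j\ge0 .
\label{eq:T}
\end{equation}

\begin{theorem}
For $d=1$ and $0<\lambda<\infty$, the limit $L\to\infty$ of $\rho(x)$ exists. As $|x|\to\infty$ it behaves as $Ce^{-|x|/\xi_\lambda}$, where $C>0$ and $1/\xi_\lambda=\ln(\Lambda_0/\Lambda_1)>0$.
\end{theorem}

\emph{Proof.} Let $w(r)=r^{2n+1}e^{-(1+\lambda)r^2}$. In the sector of angular momentum $\pm m$, the transfer operator has the kernel
\[
t_m(r,r')=\sqrt{w(r)w(r')}\,I_m(\lambda rr').
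\]
The power series of the Bessel function $I_m$ writes $t_m$ as a sum of positive rank-one operators. Their Gram matrix is (\ref{eq:T}), up to a factor independent of $m$, which we drop. The full operator is trace class, because $\int w(r)e^{\lambda r^2}dr<\infty$.

Since $I_m>I_{m+1}>0$ pointwise, the Perron--Frobenius theorem shows that each $\Lambda_m$ is simple and that $\Lambda_0>\Lambda_1>\cdots$. Let $v_0>0$ be the normalized leading eigenfunction of $t_0$. Equation~(\ref{eq:ratio}) gives
\[
\lim_{L\to\infty}\rho(x)=n\,\big\langle r^{-1}v_0,\,(t_1/\Lambda_0)^{|x|}\,rv_0\big\rangle .
\]
Both vectors are positive and square integrable. They therefore overlap the leading eigenfunction of $t_1$, which gives the stated asymptotics. \hfill$\square$

By (\ref{eq:sigma}), the energy is also a sum of products of these operators, so the chain needs no sampling. The theorem shows, however, that no finite $\lambda$ gives a Kosterlitz--Thouless point in one dimension.

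\section{Conclusion}
\label{sec:concl}

Replacing the Baeriswyl projector by the square root of a resolvent adds no parameter. It lowers the energy at strong coupling and makes the state exact to first order at weak coupling. It also turns the variational calculation into a classical O(2) ferromagnet. The optimized state has a Mott transition at fixed filling in every dimension $d\ge2$, with explicit bounds for $d\ge3$ and the mean-field location as $d\to\infty$.

We have not determined whether the optimized parameter varies continuously, or whether it crosses the transition only once. In two dimensions we prove a power-law lower bound, whereas the exact ground state is expected to condense. In one dimension the energy is improved in both limits, but the Kosterlitz--Thouless point of the chain remains beyond this wavefunction.

\end{document}
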